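\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}

\begin{document}

\centerline{\sc \Large Discrete-Time Inference of Rare Events in Multiscale Diffusions}
\vspace{2pc}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

ABSTRACT. \hspace{1pc} The rare transitions of a slow-fast diffusion with small noise are governed by a large-deviation Hamiltonian. The averaged drift and effective diffusivity give only its first two Taylor coefficients. We determine when the whole Hamiltonian can be learned from one typical path of the slow process, sampled with step $\Delta$ over a fixed time interval, when the fast process is hidden and its dynamics and dimension are unknown. If $\epsilon$ is the fast time scale and $L=\log(1/\epsilon)$, then for every $\Delta$ the minimax risk is $\exp(-\Theta(\Psi))$, where $\Psi=L/\log(2+\Delta/(\epsilon L))$. Polynomial accuracy is therefore possible exactly when $\Delta=O(\epsilon L)$, and consistency exactly when $\Delta\le\epsilon^{1-o(1)}$. The Taylor coefficient of order $j\geq3$ can be estimated exactly when $\Delta=o(\epsilon^{(j-2)/(j-1)})$. For a scalar slow process, we estimate the barrier for an exponentially rare uphill transition from a single downhill path.

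\section{Introduction}
Let a slow process $X$ in $\R^m$ and a fast process $Y$ in a space $\mathcal Y$ solve, for $0\le t\le T$, the stochastic differential equations
\begin{align}
dX_t&=b(X_t,Y_t)dt+\sqrt\epsilon\,\sigma(X_t,Y_t)dW_t,\qquad X_0=x_0,\label{model}\\
dY_t&=\frac1\epsilon f(X_t,Y_t)dt+\frac1{\sqrt\epsilon}\tau_1(X_t,Y_t)dW_t+\frac1{\sqrt\epsilon}\tau_2(X_t,Y_t)dB_t.\nonumber
\end{align}
The Wiener processes $W$ and $B$ are independent, and $\mathcal Y$ is a torus or a Euclidean space of any dimension. This is the averaging regime of Gailus and Spiliopoulos \cite{GS}, with the ratio of their two small parameters absorbed into the coefficients.

A principal use of such models is to describe rare transitions, such as changes of molecular conformation or of climatic regime. Under standard assumptions \cite{FW,Pu,Sp}, the probability that $X$ stays near a path $\psi$ is, on the logarithmic scale,
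\[
\exp\Big(-\frac1\epsilon\int_0^T\sup_p\,[\,p\cdot\dot\psi_t-H(\psi_t,p)\,]\,dt\Big).
\]
The Hamiltonian $H(x,\cdot)$ is the long-time cumulant generating function of the slow displacement when the coefficients are frozen at $x$. Its gradient at $p=0$ is the averaged drift, and its Hessian there is the effective diffusivity. In general $H$ is not quadratic, so a Gaussian approximation misjudges transition probabilities by exponentially large factors \cite{BGTV}. (In the homogenization regime of \cite{GS} the limiting Hamiltonian is quadratic \cite{Sp}, and this difficulty does not arise.)

We ask whether $H$ can be estimated from a single sample $\{X_{k\Delta}\}_{k=0}^n$, $n=\lfloor T/\Delta\rfloor$, as $\epsilon\to0$ with $T$ fixed. The value of $\epsilon$ is known. The coefficients and the space $\mathcal Y$ are unknown, and $Y$ is not observed. With overwhelming probability the sample contains no rare transition.

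The statistical literature on multiscale diffusions has concentrated on the effective drift and diffusivity. For small noise, a finite-dimensional drift parameter is estimated from continuous data in \cite{SC} and from discrete data in \cite{GS}. The latter paper uses a Gaussian approximation to the increments, and its high-frequency theory assumes $\epsilon=o(\Delta)$ or $\epsilon=o(\Delta^2)$. For noise of order one, the effective coefficients are recovered by subsampling \cite{PPS,PS} or by filtering \cite{AGPSZ,GZ}; see \cite{ABP,LSTW} for recent developments. A separate literature estimates cumulant generating functions of stationary series by exponential averages over blocks \cite{DLORT,DM}. Such averages become linear in $p$ beyond the range of the observed fluctuations \cite{RAT}. Measured cumulants of high order have been proposed in physics as a way to see further \cite{FG}. On the negative side, Duval \cite{Du} showed how information about the jumps of a compound Poisson process disappears as the sampling step grows.

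Our results give the order of the logarithm of the minimax risk at every sampling step. Put
\begin{equation}
L:=\log(1/\epsilon),\qquad N:=\Delta/\epsilon,\qquad \Psi:=\frac{L}{\log(2+N/L)}.\label{psi}
\end{equation}
Firstly, we construct an explicit estimator of $H(x,p)$ whose error is at most $Ce^{-c\Psi}$ at every point $x$ visited by the path, and we prove that for $p\neq0$ no estimator does better than $ce^{-C\Psi}$ (Theorem \ref{minimax}). There are thus three regimes:
\begin{enumerate}
\item If $\Delta=O(\epsilon L)$, the risk is polynomially small in $\epsilon$.
\item If $\epsilon L\ll\Delta\le\epsilon^{1-o(1)}$, the risk tends to zero, but more slowly than any power of $\epsilon$. Here exponential averages fail. We locate the risk between $(c|p|)^\Psi$ and $(C|p|)^\Psi$, so the constant in front of $\Psi$ is sharp as $p\to0$.
\item If $\Delta\geq\epsilon^\alpha$ for some $\alpha<1$, no consistent estimator exists. Subsampling at such a step, the usual prescription for the effective coefficients, destroys information needed for rare events.
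\end{enumerate}
Secondly, we resolve the third regime into a sequence of exact thresholds: the cumulant of order $j\geq3$ can be estimated if and only if $\Delta=o(\epsilon^{(j-2)/(j-1)})$. In particular, under the condition $\epsilon=o(\Delta^2)$ of \cite{GS}, even the first correction to the quadratic Hamiltonian is out of reach. Thirdly, for $m=1$ we prove matching bounds for the height of a barrier, estimated from one path that descends it (Theorem \ref{barrier}).

We know of no earlier minimax theory for the Hamiltonian of a multiscale diffusion.

The method is as follows. The data determine about $\Psi$ cumulants. We estimate them locally, using a formula of Good \cite{Go} to avoid bias, and sum their series beyond its radius of convergence by the change of variable in Barvinok's interpolation method \cite{Ba}. Truncating according to the noise level is a standard device in analytic continuation \cite{DT}. The lower bounds use moment matching in the tradition of \cite{CL,LNS,WY}. Since the data are dependent, all multi-time moments must be matched, and we achieve this through a rotational symmetry. A positivity argument in Fourier space shows that the two Hamiltonians remain separated.

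Section \ref{S:prelim} describes the class of models, and Section \ref{S:expansion} the analytic structure of their increments. Sections \ref{S:cumulants} and \ref{S:hamiltonian} construct the estimators. Section \ref{S:examples} gives pairs of models that the data cannot distinguish. Section \ref{S:minimax} derives the minimax results, and Section \ref{S:conclusions} states what remains open. Three auxiliary lemmata are proved in the Appendix.

\section{Preliminaries and Assumptions}\label{S:prelim}
For $x\in\R^m$, the \textit{frozen process} $(\xi,Y)$ solves
\[
d\xi_s=b(x,Y_s)ds+\sigma(x,Y_s)dW_s,\qquad dY_s=f(x,Y_s)ds+\tau_1(x,Y_s)dW_s+\tau_2(x,Y_s)dB_s,
\]
with $\xi_0=0$. It describes the displacement of $X/\epsilon$ in the fast time $s=t/\epsilon$. We write $E^x_y$ for its expectation when $Y_0=y$. For $p\in\mathbb C^m$ and bounded measurable $u$, set
\[
P^{x,p}_su(y):=E^x_y\big[e^{p\cdot\xi_s}u(Y_s)\big].
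\]
The supremum norm and its operator norm are both denoted by $\|\cdot\|$. Fix $K\geq1$ and $R>0$.

\begin{condition}\label{bounded} (Boundedness)
The system (\ref{model}) and the frozen systems define strong Markov processes, and $|b|,|\sigma|\le K$.
\end{condition}

The next condition defines $H$. It is a uniform version of the multiplicative ergodicity studied in \cite{KM}.

\begin{condition}\label{ergodic} (Multiplicative Ergodicity)
For every $x$ and every real $p$ with $|p|\le R$, there are a real number $H(x,p)$ and a rank-one projection $\Pi^{x,p}$ such that
\[
\big\|e^{-sH(x,p)}P_s^{x,p}-\Pi^{x,p}\big\|\le Ke^{-s/K},\qquad s\geq0.
\]
\end{condition}

At $p=0$ we have $H=0$, and the condition says that the frozen fast process converges uniformly in total variation to an invariant law $\mu_x$. The last condition limits the dependence on $x$. It uses the Hellinger distance $d_H(P,Q)^2=\int(\sqrt{dP}-\sqrt{dQ})^2$.

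\begin{condition}\label{freezing} (Slow Variation)
Let $x,x'\in\R^m$, $y\in\mathcal Y$ and $s\in[1,2]$. If (\ref{model}) starts from $(x',y)$, then the law of $((X_{\epsilon s}-x')/\epsilon,Y_{\epsilon s})$ is within Hellinger distance $K(\epsilon+|x-x'|)$ of the law of $(\xi_s,Y_s)$ under $E^x_y$.
\end{condition}

Let $\M$ be the class of all models satisfying Conditions \ref{bounded}--\ref{freezing}, with any space $\mathcal Y$ and any law of $Y_0$. Lemma \ref{verify} shows that every smooth, nondegenerate, fully coupled model with a periodic fast variable belongs to $\M$, for every $R$ and a suitable $K$.

Throughout, $0<\Delta\le T$, $\epsilon$ is sufficiently small, and $L,N,\Psi$ are as in (\ref{psi}). In particular $1/2\le\Psi\le L/\log2$. Positive constants $c,C$ may change from line to line and, unless otherwise stated, depend only on $m,K,R,T$. We write $[q^j]F$ for the $j$th Taylor coefficient of $F$ at zero. The event that the path visits $x$ is
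\[
\mathcal V_x:=\Big\{\min_{t\le T/2}|X_t-x|\le\epsilon^{1/3}\Big\}.
\]
The total variation distance lies between $d_H^2/2$ and $d_H$. The Cauchy--Schwarz and triangle inequalities give
\begin{equation}
|E_PU-E_QU|\le d_H\big(\|U\|_{L^2(P)}+\|U\|_{L^2(Q)}\big),\qquad
\|U\|_{L^2(Q)}\le\|U\|_{L^2(P)}+d_H\sup|U|.\label{hell}
\end{equation}

\section{Asymptotic Behavior of the Increments}\label{S:expansion}
Let $Z^x_s(p):=\int P_s^{x,p}1\,d\mu_x$ be the moment generating function of a stationary increment of the frozen process.

\begin{theorem}\label{expansion}
There is $w\in(0,1]$, depending only on $m,K,R$, such that the following hold for every model in $\M$.
\begin{enumerate}
\item[(a)] $H(x,\cdot)$ extends holomorphically, with $|H|\le C$, to the complex points within distance $w$ of the real ball of radius $R$.
\item[(b)] For complex $|p|\le w$ and $s\geq C$, the function $Z_s^x$ has a holomorphic logarithm vanishing at zero, and
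\[
\big|\log Z^x_s(p)-sH(x,p)-\alpha(x,p)\big|\le Ce^{-cs},\qquad|\alpha(x,p)|\le C,
\]
where $\alpha$ does not depend on $s$.
\item[(c)] For complex $|p|\le w$, $|H(x,p)-H(x',p)|\le C(\epsilon+|x-x'|)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Condition \ref{bounded}, $P_s^{x,p}$ is entire in $p$ and $\|P_s^{x,p}\|\le e^{s(K|p|+K^2|p|^2/2)}$. With Jensen's inequality this bounds $|H|$ on the real ball. Apply Lemma \ref{perturb} at every point of that ball. The local extensions agree, because at most one number $H$ can make $e^{-sH}P_s^{x,p}$ converge to a nonzero limit. This proves (a).

Since $\Pi^{x,0}1=1$, we have $\|\Pi^{x,p}1-1\|\le C|p|$ near zero. After decreasing $w$, (b) follows from Lemma \ref{perturb} with $\alpha=\log\int\Pi^{x,p}1\,d\mu_x$.

Condition \ref{freezing}, used twice, and (\ref{hell}) give $\|P_1^{x,p}-P_1^{x',p}\|\le C(\epsilon+|x-x'|)$ for $|p|\le1$. Moreover,
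\[
\Pi^{x,p}\big(P_1^{x,p}-P_1^{x',p}\big)\Pi^{x',p}1=\big(e^{H(x,p)}-e^{H(x',p)}\big)\Pi^{x,p}\Pi^{x',p}1.
\]
If $w$ is small, then $\|\Pi^{x,p}\Pi^{x',p}1-1\|\le1/2$ and $|H|\le1$ for $|p|\le w$. This proves (c).
\end{proof}

Fix a unit vector $\nu\in\R^m$ and define
\[
h_j(x):=[q^j]H(x,q\nu).
\]
Thus $j!\,h_j$ is the $j$th cumulant of $\nu\cdot\xi$ per unit time. By Cauchy's estimates,
\begin{equation}
|h_j(x)|\le Cw^{-j},\qquad|h_j(x)-h_j(x')|\le Cw^{-j}(\epsilon+|x-x'|).\label{hj}
\end{equation}

\section{Statistical Inference for the Cumulants}\label{S:cumulants}
We need estimates of $h_1,\dots,h_J$ whose dependence on $J$ is correct up to a factor $C^J$. Let $A$ be a sufficiently large constant, and let $\ell$ be the smallest multiple of $N$ that is at least $AL$. Then
\[
AL\le\ell\le AL+N.
\]
Fix an integer $J$ with $3\le J\le\ell$.

A \textit{block} is a time interval of length $3\ell\epsilon$ starting at a sampling time $t$. We discard its first third and retain the two increments
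\[
\zeta^k:=\epsilon^{-1}\nu\cdot\big(X_{t+(1+k)\ell\epsilon}-X_{t+\ell\epsilon}\big),\qquad k=1,2.
\]
A \textit{batch} consists of $2^J$ consecutive blocks, and a \textit{group} of $J$ consecutive batches. Within a group, let $\hat Z_{k,a}(q)$ be the average of $e^{q\zeta^k}$ over batch $a$. For $1\le j\le J$ and $\omega=e^{2\pi i/j}$, put
\[
U_j:=\frac1{j\ell}\,\mathrm{Re}\,[q^j]\Big(\prod_{a=1}^j\hat Z_{2,a}(\omega^aq)-\prod_{a=1}^j\hat Z_{1,a}(\omega^aq)\Big).
\]
The roots of unity isolate the $j$th cumulant, as in \cite{Go}. The difference removes the boundary term $\alpha$.

Define
\[
S:=3J2^J\ell,\qquad v:=A^J\ell^{-2}(\ell/J)^J,\qquad\theta:=(\epsilon Sv)^{1/3}.
\]
Here $S$ is the length of a group in fast time, $v$ will bound the second moment of $U_j$, and $\theta$ is a bandwidth. Let $t_x$ be the first sampling time at which $|X-x|\le2\theta$. Starting at $t_x$, take $M:=\lceil\theta/(\epsilon S)\rceil$ consecutive groups. In each one, clip $U_j$ to $[-D,D]$, where $D:=\sqrt{v/(\epsilon S)}$. Let $\hat h_j(x)$ be the average of the clipped values. If $\theta>\min(1,T/10)$ or $t_x>T/2+\Delta$, set $\hat h_j(x)=0$ instead.

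\begin{theorem}\label{cumulants} (Estimation of the Cumulants)
For every model in $\M$, every $x$, and $1\le j\le J$,
\[
E\Big[|\hat h_j(x)-h_j(x)|\,1_{\mathcal V_x}\Big]\le C^J\Big(\frac\epsilon\ell\Big(\frac\ell J\Big)^J\Big)^{1/3}.
\]
\end{theorem}

\begin{proof}
It suffices to obtain the bound $C^J\theta$. By (\ref{hj}) we may assume $\theta\le\min(1,T/10)$. For $A$ large, $v\geq A^J\ell/J^3\geq S$, and so
\begin{equation}
\max(\epsilon,\Delta)\le\epsilon S\le\epsilon S^2\le\theta^3\le1.\label{sizes}
\end{equation}
The $M$ groups occupy a time at most $2\theta$, so they fit in $[0,T]$.

\textit{Step 1: independent blocks.} Let $Q_{x'}$ be the law under which the pairs $(\zeta^1,\zeta^2)$ of a group are independent copies of $(\nu\cdot\xi_\ell,\nu\cdot\xi_{2\ell})$ for the stationary process frozen at $x'$. Fix $k$ and write $Z(q)=Z^{x'}_{k\ell}(q\nu)$ and $\log Z(q)=\sum_{i\geq1}c_iq^i$. The $c_i$ are real, and $|c_i|\le C\ell w^{-i}$ by Theorem \ref{expansion}. Independence of the batches gives
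\begin{equation}
E\prod_{a=1}^j\hat Z_{k,a}(\omega^aq)=\prod_{a=1}^jZ(\omega^aq)=\exp\Big(j\sum_{i\geq1}c_{ij}q^{ij}\Big).\label{good}
\end{equation}
The coefficient of $q^j$ is $jc_j$. Since $e^{-c\ell}\le\epsilon$ for $A$ large, Theorem \ref{expansion}(b) yields
\begin{equation}
|E_{Q_{x'}}U_j-h_j(x')|\le C^J\epsilon.\label{bias}
\end{equation}

Let $j\geq2$ and $|q|=\rho:=c'\sqrt{J/\ell}$, with $c'\le w/4$. The linear terms cancel in $\log Z(2\,\mathrm{Re}\,q)-2\log|Z(q)|$. This quantity is therefore at most $C\ell\rho^2$, which is at most $J\log2$ if $c'$ is small. Hence
\[
E|\hat Z_{k,a}(q)|^2\le|Z(q)|^2+2^{-J}Z(2\,\mathrm{Re}\,q)\le2|Z(q)|^2.
\]
The modulus of (\ref{good}) is at most $\exp(Cj\ell(\rho/w)^j)\le\exp(C\ell\rho^2)\le C^J$. The product of the $\hat Z_{k,a}(\omega^aq)$ thus has second moment at most $C^J$ on $|q|=\rho$. Cauchy's formula gives
\begin{equation}
E_{Q_{x'}}U_j^2\le C^J\ell^{-2}\rho^{-2J}\le v\label{variance}
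\end{equation}
for $A$ large, because the constants so far do not depend on $A$. For $j=1$, Condition \ref{bounded} gives $E_{Q_{x'}}U_1^2\le C\le v$ directly.

\textit{Step 2: one group of actual data.} Suppose that a group starts from $(X,Y)=(x',y)$. We claim that the law $P$ of its increments satisfies
\begin{equation}
d_H(P,Q_{x'})^2\le C\epsilon S.\label{group}
\end{equation}
Divide each fast-time interval of length $\ell$ into equal steps with length in $[1,2]$. While $|X-x'|\le2K\epsilon S$, Condition \ref{freezing} places each transition within Hellinger distance $C\epsilon S$ of the transition frozen at $x'$. Consider the chain that uses the true transitions until it leaves this ball, and the frozen ones afterwards. Multiplying the lower bounds on the Hellinger affinities of its at most $S$ steps shows that its squared distance from the frozen chain is at most $C\epsilon^2S^3$. By (\ref{sizes}), this is at most $C\epsilon S$. The modified chain differs from the true one only after an exit from the ball. By the exponential martingale inequality, an exit has probability at most $Ce^{-cS}\le C\epsilon$.

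For the frozen chain, each discarded third brings $Y$ within total variation $Ke^{-\ell/K}\le K\epsilon$ of $\mu_{x'}$, whatever the past. There are fewer than $S$ blocks, so (\ref{group}) follows.

Let $\tilde U_j$ be the clipped statistic. Under $Q_{x'}$, clipping changes the mean by at most $v/D=\theta^{3/2}$. Combining (\ref{hell}), (\ref{bias}), (\ref{variance}) and (\ref{group}), we obtain
\begin{equation}
E_P\tilde U_j^2\le Cv,\qquad|E_P\tilde U_j-h_j(x')|\le C\theta^{3/2}+C^J\epsilon\le C^J\theta.\label{onegroup}
\end{equation}

\textit{Step 3: averaging the groups.} Condition on the past at the stopping time $t_x$, on the event $t_x\le T/2+\Delta$. By the Markov property, (\ref{onegroup}) holds for each group given its past. The statistics minus their conditional means are martingale differences. Their average has $L^2$ norm at most $C\sqrt{v/M}\le C\theta$. The starting point $x'$ of each group satisfies $E|x'-x|\le C\theta$, so (\ref{hj}) allows us to replace $h_j(x')$ by $h_j(x)$ at a cost $C^J\theta$.

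Finally, on $\mathcal V_x$ the path comes within $\epsilon^{1/3}\le\theta$ of $x$ by time $T/2$. From the first such time to the next sampling time, it moves more than $\theta$ with probability at most $C(\Delta+\sqrt{\epsilon\Delta})/\theta\le C\theta$. Thus $\mathcal V_x\cap\{t_x>T/2+\Delta\}$ contributes at most $C^J\theta$ to the risk.
\end{proof}

\section{An Estimator of the Hamiltonian}\label{S:hamiltonian}
Let $0<|p|\le R$ and $\nu=p/|p|$. The series $\sum h_j|p|^j$ may diverge, so we taper it. Following \cite{Ba}, put $a=w/(2R)$ and
\[
\varphi(z):=-a\log\big(1-(1-e^{-1/a})z\big).
\]
This function has nonnegative Taylor coefficients, with $\varphi(0)=0$ and $\varphi(1)=1$. The weights
\[
\varpi_j:=\sum_{i\le J}[z^i]\varphi(z)^j
\]
therefore lie in $[0,1]$. If $|p|\le w/2$, we use $\varpi_j=1$ instead. Our estimator is
\begin{equation}
\hat H_J(x,p):=\sum_{j=1}^J\varpi_j\,\hat h_j(x)\,|p|^j,\label{estimator}
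\end{equation}
with $\hat H_J=0$ if $J<3$ or $p=0$.

\begin{theorem}\label{upper} (Estimation of the Hamiltonian)
Let $J=\lfloor\kappa\Psi\rfloor$ with $0<\kappa<1$. The following bounds hold uniformly over $\M$, $x\in\R^m$ and $|p|\le R$.
\begin{enumerate}
\item[(a)] If $\kappa$ is a sufficiently small constant, then for every $\Delta$,
\[
E\big[|\hat H_J(x,p)-H(x,p)|\,1_{\mathcal V_x}\big]\le Ce^{-c\Psi}.
\]
\item[(b)] If $N/L\to\infty$ and $\Psi\to\infty$, then for every fixed $\kappa<1$ the same expectation is eventually at most $C(2|p|/w)^J+\epsilon^{(1-\kappa)/6}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $J\geq3$, since otherwise $\Psi$ is bounded. Note also that $\kappa\Psi\le\ell$.

We first bound the error made by using the exact $h_j$ in (\ref{estimator}). If $|p|\le w/2$, it is at most $C(|p|/w)^J$ by (\ref{hj}). Otherwise, let
\[
r:=\frac{1-e^{-1-1/a}}{1-e^{-1/a}}>1.
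\]
For $|z|\le r$, the argument of the logarithm defining $\varphi$ has positive real part and modulus in $[e^{-1-1/a},2]$. Thus $-a\le\mathrm{Re}\,\varphi\le1+a$ and $|\mathrm{Im}\,\varphi|\le\pi a/2$, so $\varphi(z)$ is within $2a$ of $[0,1]$. By Theorem \ref{expansion}(a), the function $F(z)=H(x,\varphi(z)p)$ is holomorphic and bounded by $C$ on $|z|\le r$. Since
\[
F(1)=H(x,p),\qquad\sum_{i\le J}[z^i]F=\sum_{j\le J}\varpi_jh_j(x)|p|^j,
\]
the error is at most $Cr^{-J}$. In both cases it is at most $C\min\{e^{-cJ},(2|p|/w)^J\}$.

By Theorem \ref{cumulants}, replacing $h_j$ by $\hat h_j$ costs at most
\begin{equation}
\exp\Big(\tfrac13\big[J\log(C\ell/J)-L\big]\Big),\label{stoch}
\end{equation}
where we may take $C\geq e$. Put $\lambda=\log(2+N/L)$, so that $\Psi=L/\lambda$ and $\ell\le Ae^\lambda L$. The function $t\log(C\ell/t)$ increases on $(0,\ell]$, and therefore
\[
J\log(C\ell/J)\le\kappa L\Big(1+\frac{\log(CA\lambda/\kappa)}\lambda\Big).
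\]
As $\lambda\geq\log2$, a small constant $\kappa$ makes this at most $L/2$. Then (\ref{stoch}) is at most $\epsilon^{1/6}\le e^{-c\Psi}$, which proves (a). If $\lambda\to\infty$, the right side is eventually at most $(1+\kappa)L/2$, which proves (b).
\end{proof}

\begin{remark}
Suppose that $N/L\to\infty$, that the coefficients do not depend on $x$, and that $Y$ is stationary. By Theorem \ref{expansion}(b) and a Chernoff bound, with probability tending to one every observed velocity $(X_{(k+1)\Delta}-X_{k\Delta})/\Delta$ is within $C\sqrt{L/N}$ of the averaged drift. An estimator based directly on exponential block averages then converges to the linear function $p\cdot\nabla_pH(0)$. Nevertheless, (\ref{estimator}) recovers $H$ as long as $\Psi\to\infty$.
\end{remark}

\section{Indistinguishable Examples}\label{S:examples}
Fix a unit vector $\nu$, an integer $j\geq3$, and $\varsigma\in\{j^{-2},1\}$. Let $\mathcal Y=(\R/2\pi\mathbb Z)^2$, with uniform law $\mu$. Choose once and for all a smooth periodic function $\chi$ with values in $[0,1]$, equal to $0$ on $[0,\pi]$ and to $1$ on $[5\pi/4,7\pi/4]$.

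In fast time, let $Y=(Y^1,Y^2)$ be independent of $W$, start from $\mu$, and have generator $g\mathcal L$, where
\[
\mathcal L:=\partial_{y_1}^2+(\chi(y_1)+\varsigma)\,\partial_{y_2}^2.
\]
The constant $g\geq2$ will depend only on $R$. Let $\sigma$ be the identity, and let
\begin{equation}
b=(\beta_\eta-1)\nu,\qquad\beta_\eta(y):=(1-\chi(y_1))\big[\cos y_2+\eta\cos((j-1)y_2)\big].\label{example}
\end{equation}
Nothing depends on $x$. Write $H_\eta(p)$ for the Hamiltonian and $\mathbb P_\eta$ for the law of the sample. We compare $\eta$ with $-\eta$.

\begin{lemma}\label{symmetry}
Let $Y$ be any process in $\mathcal Y$ whose law is invariant under rotations of its second coordinate. If $k<j$, then $E\prod_{i=1}^k\beta_\eta(Y_{s_i})$ is even in $\eta$ for all $s_1,\dots,s_k$.
\end{lemma}

\begin{proof}
Expand the cosines into exponentials. In a term of odd degree in $\eta$, the total frequency is an odd multiple of $j-1$ plus an integer of modulus at most $k-1<j-1$. It is therefore nonzero, and the term has expectation zero by rotation invariance.
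\end{proof}

\begin{theorem}\label{examples} (Separation and Indistinguishability)
There are constants $K_0=K_0(m)$ and $c_0=c_0(R)\le1/e$ with the following property. Put $d=c_0/(\varsigma j^2)$ and let $0<\eta\le d^j$.
\begin{enumerate}
\item[(a)] If $K\geq K_0$, the models with parameters $\eta$ and $-\eta$ belong to $\M$.
\item[(b)] The function $q\mapsto H_\eta(q\nu)-H_{-\eta}(q\nu)$ is $O(q^j)$ at zero, and is at least $\eta(dq)^j$ for $0<q\le R$.
\item[(c)] The laws of the samples satisfy
\[
d_H(\mathbb P_\eta,\mathbb P_{-\eta})^2\le\min\Big\{\frac{T\eta^2}\epsilon,\ \ \eta^2\frac N\epsilon\Big(\frac{Cj}N\Big)^j+\frac C\epsilon e^{-cN}\Big\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The diffusion generated by $\mathcal L$ satisfies Doeblin's condition at time one, uniformly in $\varsigma$. Indeed, with probability bounded below, its first coordinate stays in $\{\chi=1\}$ during $[1/3,2/3]$. Given this event, that coordinate has a density bounded below at time one. Given its whole path, the second coordinate is then a wrapped Gaussian with variance at least $2/3$.

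Apply Lemma \ref{perturb} at $(q_1,q_2)=0$ to the semigroups generated by
\[
\mathcal L+(1-\chi)\big[q_1\cos y_2+q_2\cos((j-1)y_2)\big].
\]
The resulting eigenvalue is $O(|q_1|^2+|q_2|^2)$, because both potentials have mean zero. Now take $(q_1,q_2)=(q,\eta q)/g$ with $g$ large. For complex $|q|\le R$ and $|\eta|\le1$, we obtain a holomorphic function $\Lambda_\eta(q)$ and rank-one projections $\Pi$ such that
\begin{equation}
\big\|e^{-s\Lambda_\eta(q)}e^{s(g\mathcal L+q\beta_\eta)}-\Pi\big\|\le Ce^{-cs},\qquad\|\Pi1-1\|\le\tfrac12,\qquad|\Lambda_\eta(q)|\le\tfrac12|q|^2.\label{Lambda}
\end{equation}
The constants here are absolute. This proves Condition \ref{ergodic}, with
\[
H_\eta(p)=\tfrac12|p|^2-p\cdot\nu+\Lambda_\eta(p\cdot\nu).
\]
Conditions \ref{bounded} and \ref{freezing} are immediate.

(b) Let $0<q\le R$, and let $\phi=\Pi1$ be the eigenfunction at $\eta=0$. It is smooth and takes values in $[1/2,3/2]$. Write $\phi=\sum_k\phi_k(y_1)e^{iky_2}$.

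All the $\phi_k$ are nonnegative. To see this, note that $e^{sg\mathcal L}$ acts on each Fourier coefficient by a positive Feynman--Kac semigroup. Multiplication by $q\beta_0$ also preserves nonnegativity of the coefficients. By the Dyson series, the same is true of $e^{s(g\mathcal L+q\beta_0)}$, and we let $s\to\infty$ in (\ref{Lambda}).

On $[0,\pi]$, the eigenvalue equation reads
\[
\Lambda_0(q)\phi_k=g\phi_k''-g\varsigma k^2\phi_k+\tfrac q2(\phi_{k-1}+\phi_{k+1}).
\]
Put $a_k=\int_0^\pi\phi_k\sin y_1\,dy_1$, so that $a_0\geq1$. Integration by parts gives
\[
\int_0^\pi\phi_k''\sin y_1\,dy_1=\phi_k(0)+\phi_k(\pi)-a_k\geq-a_k.
\]
Since $\Lambda_0(q)\le R$, it follows that
\[
(R+g+g\varsigma k^2)\,a_k\geq\tfrac q2\,a_{k-1}.
\]
The operator $g\mathcal L+q\beta_\eta$ is self-adjoint in $L^2(\mu)$. First-order perturbation theory therefore gives
\begin{equation}
\partial_\eta\Lambda_\eta(q)\big|_{\eta=0}
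=q\,\frac{\int(1-\chi)\cos((j-1)y_2)\,\phi^2d\mu}{\int\phi^2d\mu}
\geq cq\int_0^\pi\phi_0\phi_{j-1}dy_1\geq\frac{cq}2\,a_{j-1}\geq(dq)^j,\label{firstorder}
\end{equation}
provided that $c_0$ is small.

By Lemma \ref{symmetry}, the integrals $\int_0^s\beta_{\pm\eta}(Y_u)du$ have equal cumulants of every order below $j$. Divide by $s$ and let $s\to\infty$, using (\ref{Lambda}). We find that $G(q,\eta):=\Lambda_\eta(q)-\Lambda_{-\eta}(q)$ is $O(q^j)$. This function is also holomorphic, bounded, and odd in $\eta$. The Schwarz lemma in each variable yields
\[
\big|G(q,\eta)-\eta\,\partial_\eta G(q,0)\big|\le C\eta^3(q/R)^j.
\]
For $\eta\le d^j$ and $c_0$ small, the right side is at most $\eta(dq)^j$. By (\ref{firstorder}), $\partial_\eta G(q,0)\geq2(dq)^j$, and (b) follows.

(c) Given $Y$, the two slow paths are Gaussian and differ by a shift of squared Cameron--Martin norm at most $4T\eta^2/\epsilon$. This gives the first bound. For the second we may assume $N\geq1$. The coordinates orthogonal to $\nu$ carry no information, so the data are equivalent to the values at $s=N,2N,\dots,nN$ of
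\[
\Xi_s:=\int_0^s\beta_{\pm\eta}(Y_u)du+W_s,
\]
where $W$ is now a scalar Wiener process. We shall enlarge the data so that they split into independent pieces. Enlargement can only increase $d_H$.

Call an interval $[i,i+1]$, with $i$ an integer, \textit{silent} if $\chi(Y^1)=1$ throughout it. On such an interval $\beta_{\pm\eta}(Y)=0$. Given the path of $Y^1$, the increment of $Y^2$ over a silent interval is a wrapped Gaussian of variance at least $4$. Its density relative to the uniform law exceeds $1/2$. We may therefore generate it using an independent fair coin, in such a way that it is uniform when the coin shows heads. In that case, call $i+1$ a \textit{renewal time}. Zero is also a renewal time.

Let $\mathcal G$ be generated by $Y^1$ and the coins. Its law does not depend on $\eta$. Given $\mathcal G$, the value of $Y^2$ at each renewal time is uniform and independent of the earlier signal. Hence the restrictions of $\beta_{\pm\eta}(Y)$ to the \textit{episodes} between successive renewals are conditionally independent. Lemma \ref{symmetry} applies conditionally to each episode.

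Let $D_i$ be the time from the integer $i$ to the first renewal after it. Whatever the past, a renewal occurs in the next two time units with probability at least $c$. Thus
\[
P(D_i>s)\le Ce^{-cs},\qquad ED_i^{2j}\le(Cj)^{2j}.
\]
Outside an event of probability $Cne^{-cN}$, every interval $[(k+\frac14)N,(k+\frac34)N]$ with $0\le k\le n$ contains a renewal time. Let $s_k$ be the first. Add $\mathcal G$ and the values $\Xi_{s_k}$ to the data, continuing the process beyond the horizon if necessary. Given $\mathcal G$, the enlarged data consist of the independent pieces
\[
\Xi_{s_0},\qquad\big(\Xi_{kN}-\Xi_{s_{k-1}},\ \Xi_{s_k}-\Xi_{kN}\big),\quad1\le k\le n.
\]

Divide each increment by the square root of its duration, which is at least $N/4$. Each piece becomes a standard Gaussian vector plus independent contributions from at most $2N$ episodes. An episode starting at $i$ contributes a vector of norm at most $4D_i/\sqrt N$. Its two versions differ by at most $4\eta D_i/\sqrt N$ and have equal moments of order below $j$.

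Replace these contributions one at a time and apply Lemma \ref{moments}. Adding the other independent contributions cannot increase $d_H$. By the triangle and Cauchy--Schwarz inequalities, the squared distance between the two laws of a piece is at most
\[
2N\eta^2\sum_i\Big(\frac{CD_i^2}{Nj}\Big)^j,
\]
where $i$ runs over the starting times of its episodes. Squared Hellinger distances are subadditive over independent pieces. Summing and taking expectations gives
\[
d_H^2\le2N\eta^2\sum_{0\le i\le(n+1)N}E\Big(\frac{CD_i^2}{Nj}\Big)^j+Cne^{-cN}
\le\eta^2nN^2\Big(\frac{Cj}N\Big)^j+Cne^{-cN}.
\]
Since $n\le nN\le T/\epsilon$, this proves (c).
\end{proof}

\section{Minimax Rates and Sampling Thresholds}\label{S:minimax}
Define the minimax risk
\[
\mathcal R(p):=\inf_{\hat H}\,\sup_{\M}\,E|\hat H-H(x_0,p)|,
\]
where the infimum is over all functions of the sample. The point $x_0$ is chosen for convenience. The upper bounds hold at every visited point, and the Hamiltonians in the lower bounds do not depend on $x$. Consistency below means that the supremum of the risk over $\M$ tends to zero.

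\begin{theorem}\label{minimax} (Minimax Risk at Every Sampling Step)
Let $K\geq K_0$ and $0<|p|\le R$.
\begin{enumerate}
\item[(a)] For all sufficiently small $\epsilon$ and all $\Delta\in(0,T]$, with constants that may depend on $p$,
\[
ce^{-C\Psi}\le\mathcal R(p)\le Ce^{-c\Psi}.
\]
In particular, $H(x_0,p)$ can be estimated consistently if and only if $\Delta\le\epsilon^{1-o(1)}$. It can be estimated at a rate polynomial in $\epsilon$ if and only if $\Delta=O(\epsilon\log(1/\epsilon))$.
\item[(b)] If $N/L\to\infty$ and $\Psi\to\infty$, then, with constants independent of $p$,
\[
c|p|\le\liminf_{\epsilon\to0}\mathcal R(p)^{1/\Psi}\le\limsup_{\epsilon\to0}\mathcal R(p)^{1/\Psi}\le C|p|.
\]
\item[(c)] For each fixed $j\geq3$, the coefficient $h_j(x_0)$ can be estimated consistently if and only if
\[
\Delta=o\big(\epsilon^{(j-2)/(j-1)}\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
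The upper bounds in (a) and (b) follow from Theorem \ref{upper}, since $\mathcal V_{x_0}$ always occurs. In (b) we have $\Psi=o(L)$, so the term $\epsilon^{(1-\kappa)/6}$ is negligible, and we let $\kappa\uparrow1$.

For the lower bounds we use Le Cam's two-point argument. If $d_H(\mathbb P_\eta,\mathbb P_{-\eta})\le1/4$, then under one of the two models any estimator errs by at least half the difference of the targets, with probability at least $3/8$. Take $\nu=p/|p|$, $\varsigma=j^{-2}$ and $\eta=c_0^j$. Whenever $d_H\le1/4$, Theorem \ref{examples}(b) gives
\begin{equation}
\mathcal R(p)\geq\tfrac3{16}\,(c_0^2|p|)^j.\label{lower}
\end{equation}
It remains to choose $j$.

For (a), let $C_1$ be a large constant. If $N\le C_1L$, take $j=\lceil L\rceil\le C\Psi$. Then $\eta\le\epsilon$ and $d_H^2\le T\epsilon$. If $N>C_1L$, take $j=\lceil8\Psi\rceil$, so that $4\le j\le10\Psi\le10L$. For $C_1$ large,
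\[
\Big(\frac{Cj}N\Big)^j\le(2+N/L)^{-j/2}\le\epsilon^4,\qquad e^{-cN}\le\epsilon^2.
\]
As $N\le T/\epsilon$, Theorem \ref{examples}(c) again gives $d_H^2\le C\epsilon$. This proves the bounds in (a). The two criteria restate $\Psi\to\infty$ and $\liminf\Psi/L>0$.

For (b), take $j=\lceil\kappa\Psi\rceil$ with $\kappa>1$. Eventually $j\le L$, and so
\[
j\log\frac N{Cj}\geq\kappa\Psi\log\frac N{CL}=(\kappa-o(1))L.
\]
Also $\log(N/\epsilon)=(1+o(1))L$ and $e^{-cN}/\epsilon\to0$. Hence $d_H\to0$. Use (\ref{lower}) and let $\kappa\downarrow1$.

The condition in (c) is equivalent to $\epsilon N^{j-1}\to0$. If it holds, then $\epsilon\ell^{j-1}\to0$, and Theorem \ref{cumulants} with $J=j$ gives consistency. Otherwise $\epsilon N^{j-1}$ is bounded below along a subsequence. By Theorem \ref{examples}(c), a small fixed $\eta>0$ then gives $d_H\le1/4$ eventually along that subsequence. By Theorem \ref{examples}(b), the two values of $h_j$ differ by at least $\eta d^j$.
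\end{proof}

\begin{remark}\label{elliptic}
The consistency thresholds persist in much smaller classes. Take $\varsigma=1$ and $\eta=d^j$. The fast process is then one fixed nondegenerate diffusion, which may be known to the statistician. Only the slow drift varies, and each of its derivatives is bounded uniformly in $j$. The same proof gives the lower bound
\[
c\exp\big(-C\Psi\log(2+\Psi)\big)
\]
and the necessity in (c). If $\Delta\geq\epsilon^\alpha$ with $\alpha<1$, any fixed $j>1+1/(1-\alpha)$ gives a single pair of models, independent of $\epsilon$, whose Hamiltonians differ and whose sampled laws merge in total variation.
\end{remark}

We finish with transition barriers. Let $m=1$, and let $\M'\subset\M$ consist of the models such that, for all $x$,
\[
\partial_p^2H(x,p)\geq1/K\ \text{ on }[0,R],\qquad H(x,R)>0.
\]
Let $p^*(x)$ be the largest zero of $H(x,\cdot)$ in $[0,R]$. For $x_1<x_2$, define
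\[
V:=\int_{x_1}^{x_2}p^*(x)\,dx.
\]
This is the quasi-potential from $x_1$ to $x_2$. In Freidlin--Wentzell theory, a climb from $x_1$ to $x_2$ against the averaged flow has probability of logarithmic order $e^{-V/\epsilon}$ \cite{BGTV,FW}. With $J$ as in Theorem \ref{upper}(a), set
\[
\hat V:=\int_{x_1}^{x_2}\int_0^R1\{\hat H_J(x,p)\le0\}\,dp\,dx.
\]
Let $\mathcal E$ be the event that the path visits both $x_1$ and $x_2$ by time $T/2$. A typical descent from $x_2$ to $x_1$ is enough.

\begin{theorem}\label{barrier} (Estimation of a Barrier from One Descent)
Uniformly over $\M'$,
\[
E\big[|\hat V-V|\,1_{\mathcal E}\big]\le C(x_2-x_1)e^{-c\Psi}.
\]
Conversely, let $K\geq K_0$, $R\geq3$ and $[x_1,x_2]=[x_0-T/4,x_0]$. Then, for every estimator of $V$, this risk is at least $ce^{-C\Psi}$ for some model in $\M'$.
\end{theorem}

\begin{proof}
On $\mathcal E$, the event $\mathcal V_x$ occurs for every $x\in[x_1,x_2]$. By strong convexity, the set $\{p\in[0,R]:H(x,p)\le0\}$ is $[0,p^*(x)]$, and
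\[
|H(x,p)|\geq\frac{p\,|p-p^*(x)|}{2K}.
\]
The indicators of $\hat H_J\le0$ and $H\le0$ can differ only if $|\hat H_J-H|\geq|H|$. Let $\delta$ denote the bound in Theorem \ref{upper}(a). Markov's inequality and Fubini's theorem give
\[
E\big[|\hat V-V|\,1_{\mathcal E}\big]\le\int_{x_1}^{x_2}\int_0^R\min\Big\{1,\frac{2K\delta}{p\,|p-p^*(x)|}\Big\}\,dp\,dx\le C(x_2-x_1)\sqrt\delta.
\]

For the converse, use the pairs from the proof of Theorem \ref{minimax}(a), with $\nu=1$. The function $\Lambda_{\pm\eta}$ is convex and nonnegative, being a limit of scaled cumulant generating functions of centered variables. By (\ref{Lambda}), both models lie in $\M'$, and their zeros $p^*$ lie in $[1,2]$. On that interval the Hamiltonians have bounded derivatives and differ by at least $c_0^{2j}$. Their barriers therefore differ by at least $c\,c_0^{2j}\geq ce^{-C\Psi}$. Under both models $X_{T/2}$ has mean $x_0-T/2$ and variance at most $C\epsilon$, so $P(\mathcal E)\to1$. The two-point argument applies as before.
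\end{proof}

\section{Conclusions}\label{S:conclusions}
One typical path of the slow process determines the large-deviation Hamiltonian along that path, without a model for the fast process, exactly when $\Delta\le\epsilon^{1-o(1)}$. The accuracy is governed by the number $\Psi$ of cumulants that survive sampling. If $\Delta\geq\epsilon^\alpha$ with $\alpha<1$, only finitely many survive, and models with different barriers can produce indistinguishable data.

Three questions remain open. For $\Delta=O(\epsilon L)$ we have shown that the risk is polynomial, but we have not identified the exact power. For uniformly elliptic smooth models of fixed dimension, the consistency thresholds are exact, but Remark \ref{elliptic} leaves a factor $\log(2+\Psi)$ between the upper and lower exponents. Finally, Conditions \ref{bounded} and \ref{ergodic} exclude unbounded slow coefficients and fast processes such as the Ornstein--Uhlenbeck process, which would require weighted norms.

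\section*{Appendix}

\subsection*{A.1 A Lemma on Perturbed Semigroups}
The following is a quantitative form of classical analytic perturbation theory.

\begin{lemma}\label{perturb}
Let $(P_s^p)_{s\geq0}$ be semigroups on a complex Banach space, holomorphic in $p$, with $\|P_s^p\|\le e^{K's}$ for $|p-p_0|\le1$. Suppose that $|H_0|\le K'$, that $\Pi$ is a rank-one projection, and that
\[
\|e^{-sH_0}P_s^{p_0}-\Pi\|\le K'e^{-s/K'},\qquad s\geq0.
\]
Then there are $w,c,C>0$, depending only on $K'$, with the following property. On $|p-p_0|\le w$, the number $H_0$ and the projection $\Pi$ extend holomorphically to numbers $H(p)$ and rank-one projections $\Pi^p$, both bounded by $C$, such that
\[
\|e^{-sH(p)}P_s^p-\Pi^p\|\le Ce^{-cs},\qquad s\geq0.
\]
\end{lemma}

\begin{proof}
Multiplying by $e^{-sH_0}$, we may assume $H_0=0$. Choose $s_0>0$ with $K'e^{-s_0/K'}\le1/4$. Then $P_{s_0}^{p_0}=\Pi+Q$, where $\Pi Q=Q\Pi=0$ and $\|Q\|\le1/4$. The resolvent of this operator is bounded by $C$ on
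\[
\{z:|z|\geq1/2,\ |z-1|\geq1/4\}.
\]
By Cauchy's estimate and a Neumann series, the same holds for $P^p_{s_0}$ when $|p-p_0|\le w$. Contour integration gives a simple eigenvalue $z(p)$ with $|z(p)-1|<1/4$ and a spectral projection $\Pi^p$. Both are holomorphic and bounded, and
\[
\|P^p_s(1-\Pi^p)\|\le C2^{-s/s_0}.
\]
Put $H(p)=s_0^{-1}\log z(p)$.

Since $P_s^p$ commutes with $\Pi^p$, we have $P_s^p\Pi^p=\gamma_s(p)\Pi^p$. The scalar $\gamma_s(p)$ is holomorphic in $p$, multiplicative in $s$, and nonzero. The additive function $s\mapsto\log|\gamma_s(p)|$ is locally bounded above, hence linear. Thus $\gamma_s(p)e^{-sH(p)}$ is holomorphic, has modulus one, and equals one at $p_0$. It is identically one. The conclusion follows because $|e^{sH(p)}|\geq(3/4)^{s/s_0}$.
\end{proof}

\subsection*{A.2 A Lemma on Matching Moments}
This is a variant of the bounds in \cite{CL,WY}.

\begin{lemma}\label{moments}
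Let $U,U'$ be random vectors with $|U|,|U'|\le a$ and $|U-U'|\le\eta a$. Suppose that their mixed moments agree below order $j\geq2$. If $G$ is an independent standard Gaussian vector, then, with an absolute constant $C$,
\[
d_H(G+U,G+U')^2\le\eta^2(Ca^2/j)^j.
\]
\end{lemma}

\begin{proof}
Convexity gives $d_H^2\le\eta^2a^2/4$, which suffices if $a^2\geq j$. Suppose that $a^2<j$. Subtract the common mean, so that the vectors are centered and bounded by $2a$. Relative to the Gaussian law, $G+U$ has density $f_U(z)=Ee^{U\cdot z-|U|^2/2}$. Jensen's inequality gives $f_U\geq e^{-2a^2}$. Therefore
\[
d_H^2\le e^{2a^2}E\big(f_U(G)-f_{U'}(G)\big)^2=e^{2a^2}\sum_{k\geq j}\frac{|EU^{\otimes k}-E(U')^{\otimes k}|^2}{k!}.
\]
Each difference of tensors has norm at most $k\eta a(2a)^{k-1}\le\eta(4a)^k$. Hence
\[
d_H^2\le\eta^2e^{18a^2}(16a^2)^j/j!\le\eta^2(Ca^2/j)^j.\qedhere
\]
\end{proof}

\subsection*{A.3 Verification of the Conditions}

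\begin{lemma}\label{verify}
Let $\mathcal Y$ be a torus. Suppose that the coefficients in (\ref{model}) are bounded together with all their derivatives, and that $\sigma\sigma^T$ and $\tau_2\tau_2^T$ are uniformly positive definite. Then for every $R$ there is $K$ such that Conditions \ref{bounded}--\ref{freezing} hold for all $\epsilon\le1$.
\end{lemma}

\begin{proof}
Constants in this proof depend on the bounds on the coefficients and on the dimensions. Condition \ref{bounded} is clear. The semigroup $P_s^{x,p}$ is generated by
\[
\tfrac12(\tau_1\tau_1^T+\tau_2\tau_2^T):\nabla_y^2+(f+\tau_1\sigma^Tp)\cdot\nabla_y+p\cdot b+\tfrac12|\sigma^Tp|^2.
\]
By Aronson's two-sided bounds \cite{Ar}, its kernel at time one lies between two positive constants, uniformly in $x$ and $|p|\le R$. Its positive principal eigenfunction $\phi$, with eigenvalue $H$, therefore has bounded ratio $\max\phi/\min\phi$. The Markov semigroup $u\mapsto e^{-sH}\phi^{-1}P_s^{x,p}(\phi u)$ then satisfies Doeblin's condition uniformly. This gives Condition \ref{ergodic}.

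For Condition \ref{freezing} we use the Malliavin representation of the score, as in \cite{Gob}. Lift $Y$ to Euclidean space. For $\lambda\in[0,1]$, let $F_\lambda$ be the value at time $s$ of the solution of the frozen equations, with $x$ replaced by
\[
x+\lambda(x'-x+\epsilon\xi).
\]
The two laws to be compared are those of $F_0$ and $F_1$. These equations are uniformly elliptic in $(\xi,y)$ and have uniformly bounded derivatives in those variables. Hence the Malliavin--Sobolev norms of $F_\lambda$, and all moments of its inverse Malliavin matrix, are bounded for $s\in[1,2]$.

The $\lambda$-derivatives of the coefficients, with their derivatives in $(\xi,y)$, are bounded by $C(\epsilon+|x-x'|)(1+|\xi|)$. The linear equation for $\partial_\lambda F_\lambda$ shows that its Malliavin--Sobolev norms are at most $C(\epsilon+|x-x'|)$. Integration by parts \cite[Proposition 2.1.4]{Nu} gives, for smooth compactly supported $u$,
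\[
\partial_\lambda Eu(F_\lambda)=E[u(F_\lambda)G_\lambda],\qquad\|G_\lambda\|_{L^2}\le C(\epsilon+|x-x'|).
\]
The score of the law of $F_\lambda$ is thus $E[G_\lambda\mid F_\lambda]$, and its Fisher information is at most $EG_\lambda^2$. Consequently
\[
d_H(F_0,F_1)\le\frac12\int_0^1\|G_\lambda\|_{L^2}\,d\lambda\le C(\epsilon+|x-x'|).\qedhere
\]
\end{proof}

\end{document}
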